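\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Strict monotonicity of the distance exponent\\ for simple conformal loop ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{13cm}{\textbf{Abstract.}
We consider shortest paths in the carpet of the conformal loop ensemble $\mathrm{CLE}_\kappa$, $\kappa\in(8/3,4]$. The least number of squares of side $\eps$ needed to cover a macroscopic path in the carpet grows like $\eps^{-\theta(\kappa)}$. For $\kappa<4$ this is the exponent of the chemical distance metric of Miller and Tian. Its value is unknown. We prove that $\theta$ is strictly increasing on the whole interval $(8/3,4]$. We also show that $\theta(\kappa)=1+(\kappa-8/3)^{2+o(1)}$ as $\kappa\searrow 8/3$.}
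\end{center}

\tableofcontents

\section{Introduction}

The exponent for the length of shortest paths in planar critical clusters has resisted the methods that identified most other critical exponents; see \cite{Sch,DHS} and the numerical studies \cite{DZGSS,ZYDZ}. We consider its continuum version for simple conformal loop ensembles, and ask how it varies from one ensemble to another.

For $\kappa\in(8/3,4]$, the ensemble $\mathrm{CLE}_\kappa$ in the unit disc $\D$ is a random countable family of disjoint, non-nested Jordan curves \cite{SW}. Its \emph{carpet} $\Upsilon$ is what remains of $\overline\D$ when the interiors of these curves are removed. The case $\kappa=3$ describes the scaling limit of the critical Ising model \cite{BH}. For $\eps=2^{-n}$, let $N_\eps$ be the least number of squares of the grid $\eps\Z^2$ met by a path in $\Upsilon$ from $\{|z|\le 1/2\}$ to $\partial\D$, with $N_\eps=\infty$ if there is no such path. The \emph{distance exponent} is
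\begin{equation}\label{eq:def}
\theta(\kappa)=\inf\Big\{s:\ \limsup_{\eps\to0}\p\big(N_\eps\le\eps^{-s}\big)>0\Big\}.
\end{equation}
The following is known about it and about the associated metrics.
\begin{itemize}
\item The method of Aizenman and Burchard \cite{AB} gives $\theta(\kappa)>1$. Following the curves of the ensemble gives $\theta(\kappa)\le 1+\kappa/8$, by \cite{RS}.
\item For $\kappa<4$, Miller \cite{Mil} measured a path in $\Upsilon$ by the area of its $\eps$-neighborhood. He proved that the resulting distances, divided by a suitable constant $\mathfrak m_\eps$, are tight and have metrics as subsequential limits. Miller and Tian \cite{MT} proved that the limit is unique and conformally covariant.
\item For $\kappa\in(4,8)$, the corresponding metric is due to Miller and Yuan \cite{MY}.
\item The loop soup construction of Sheffield and Werner \cite{SW} couples the carpets so that they shrink as $\kappa$ increases to $4$. Hence $\theta$ is non-decreasing.
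\end{itemize}
The constructions of the metrics treat one value of $\kappa$ at a time and give no formula for the exponent. To our knowledge, it has remained open whether different ensembles have different exponents, and how $\theta$ behaves at $8/3$.

\subsection{Main results}

The natural parameter for our results is the central charge
\begin{equation}\label{eq:c}
c(\kappa)=\frac{(3\kappa-8)(6-\kappa)}{2\kappa},
\end{equation}
an increasing bijection from $(8/3,4]$ to $(0,1]$. In Section \ref{sec:strict} we answer the first question.

\begin{theorem}\label{thm:strict}
The function $\theta$ is strictly increasing on $(8/3,4]$. More precisely, for every $\kappa_0\in(8/3,4)$ there is $\delta>0$ such that
\[
\theta(\kappa_2)-\theta(\kappa_1)\ge\delta\big(c(\kappa_2)-c(\kappa_1)\big)\qquad\text{for all }\kappa_0\le\kappa_1\le\kappa_2\le4 .
\]
\end{theorem}

The proof does not use the existence of a limiting metric, and it includes $\kappa=4$. In Section \ref{sec:small} we determine the order of $\theta-1$ at the other end of the interval, up to logarithmic factors.

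\begin{theorem}\label{thm:small}
There are constants $0<a<C<\infty$ such that, for $\kappa$ close to $8/3$ and $c=c(\kappa)$,
\[
a\,c^2\big(\log(1/c)\big)^{-3}\le\theta(\kappa)-1\le C\,c^2\big(\log(1/c)\big)^{18}.
\]
In particular, $\theta(\kappa)=1+(\kappa-8/3)^{2+o(1)}$ as $\kappa\searrow8/3$.
\end{theorem}

For comparison, the formula proposed in \cite{DZGSS} for the random-cluster range $\kappa\in[4,8]$ reads $1+(3\kappa-8)^2/(128\kappa)$. Later simulations contradict it at $\kappa=6$ \cite{ZYDZ}, but Theorem \ref{thm:small} shows that its continuation to $\kappa=8/3$ has the correct order of vanishing.

We also show that the upper limit in \eqref{eq:def} can be replaced by a lower limit.

\begin{proposition}\label{prop:exist}
For each $\kappa\in(8/3,4]$ there is $C<\infty$ with $\liminf_{\eps\to0}\p\big(N_\eps\le C\eps^{-\theta(\kappa)}\big)>0$.
\end{proposition}

Away from the boundary, conformal maps change covering numbers by bounded factors. So for $\kappa<4$, Proposition \ref{prop:exist}, Lemma \ref{lem:exponent} and Miller's theorem give $\mathfrak m_\eps=\eps^{2-\theta(\kappa)+o(1)}$. This identification is not used below. We do not prove that $\theta$ is continuous on $(8/3,4]$.

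\subsection{The loop soup}\label{sec:soup}

Let $\mu$ be the Brownian loop measure on $\C$ \cite{LW}. A conformal map between two domains sends the restriction of $\mu$ to loops in the first domain to its restriction to loops in the second. The loops that meet a given bounded set, and whose diameter lies in a given compact subset of $(0,\infty)$, have finite mass. The outer boundary of $\mu$-almost every loop is a Jordan curve \cite{Wer}. We call the open Jordan domain that it bounds the \emph{obstacle} of the loop, and we also regard $\mu$ as a measure on obstacles.

Under $\p_c$, let $\omega$ be a Poisson process with intensity $c\mu$. Two loops of $\omega$ contained in $\D$ are in the same \emph{cluster} if they are linked by a finite chain of intersecting loops of $\omega$ contained in $\D$. We use the following theorem of Sheffield and Werner \cite{SW}, which also fixes the normalization of $\mu$. For $c=c(\kappa)\le1$, the outer boundaries of the outermost clusters are disjoint Jordan curves in $\D$, they enclose all clusters, and they form a $\mathrm{CLE}_\kappa$.

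A path is \emph{$r$-admissible} if it avoids every obstacle of $\omega$ of diameter at most $r$.

\subsection{Notation}

A number is \emph{dyadic} if it is an integer power of $2$. An \emph{$r$-square} is a closed square of the grid $r\Z^2$, and $|K|_r$ is the number of $r$-squares that meet the set $K$. For a square $T$, we write $3T$ and $5T$ for the concentric squares with three and five times its side. A family of squares is \emph{connected} if its union is connected. We identify paths with their ranges. A \emph{crosscut} of a Jordan region is a simple arc with two distinct endpoints on the boundary and all other points in the interior.

The letters $a$ and $C$ denote positive finite constants that may change from line to line. In Section \ref{sec:strict} they may depend on a lower bound $c_0$ for the intensity. Events asserting the existence of a path are analytic, hence measurable in the completed probability space. All auxiliary choices are made by fixed measurable rules.

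\subsection{Related work}

Our strategy is taken from B\"aumler \cite{Bau}, who proved that the distance exponent of self-similar long-range percolation is strictly decreasing in the intensity of long edges. He differentiates the expected distance with Russo's formula and shows that every scale contributes a fixed fraction of the distance. The logarithmic derivative is then proportional to the number of scales, and it can be integrated to a change of the exponent. Shortcuts on many scales also drive the proof by Damron, Hanson and Sosoe \cite{DHS} that the shortest crossing in critical percolation is shorter than the lowest one by a power.

In long-range percolation a new edge is a shortcut by itself. In a loop soup, deleting finitely many obstacles leaves all the smaller ones in the way. Moreover, the shortest path might spend most of its length next to much larger obstacles. Most of our work goes into these two difficulties. Three further ideas are borrowed. The passage from a local modification to a single pivotal object is in the spirit of Aizenman and Grimmett \cite{AG}. Turning easy crossings into hard ones by a conformal map follows Dub\'edat and Falconet \cite{DF}. Treating an accumulation of small defects as one larger defect is a standard multiscale device; compare \cite{CCD}.

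For Liouville quantum gravity, strict monotonicity of the dimension is due to Ding and Gwynne \cite{DG}, and continuity of the metric in its parameter is due to Kavvadias \cite{Kav}. Distance exponents for a general class of self-similar models on the line are studied in \cite{BauH}.

\section{Technical preliminaries}\label{sec:prelim}

Throughout, $c\in(0,1]$. We begin with the form of Russo's formula that we need.

\begin{lemma}[Russo's formula]\label{lem:russo}
Let $f$ be a bounded increasing function of $\omega$, let $\cA$ be a set of obstacles with $0<\mu(\cA)<\infty$, and put
\[
I(\cA)=\E_c\sum_{O\in\omega\cap\cA}\big(f(\omega)-f(\omega\setminus\{O\})\big).
\]
If the intensity on $\cA$ is raised from $c$ to $c+h$, then the expectation of $f$ has derivative $I(\cA)/c$ at $h=0$. Moreover,
\begin{equation}\label{eq:many}
\E_c\big[f(\omega)-f(\omega\setminus\cA)\big]\le e^{\mu(\cA)}I(\cA).
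\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=c\mu(\cA)$ and $P_k=e^{-\lambda}\lambda^k/k!$. Let $g_k$ be the conditional expectation of $f$ given that $\omega$ has $k$ points in $\cA$. Then $g_k$ is non-decreasing and $I(\cA)=\sum_{k\ge1}kP_k(g_k-g_{k-1})$. The first claim follows by differentiating $\sum_kP_kg_k$. The left side of \eqref{eq:many} equals $\sum_{k\ge1}(g_k-g_{k-1})\sum_{j\ge k}P_j$, and $\sum_{j\ge k}P_j\le e^\lambda P_k$.
\end{proof}

Next is a Peierls estimate. We split the $r$-squares into $25$ \emph{classes} according to their coordinates modulo $5$. Within one class, the squares $5T$ have disjoint interiors.

\begin{lemma}\label{lem:peierls}
There is $p_0>0$ with the following property. Suppose that each $r$-square $T$ is bad with probability at most $p_0$, and that this event is determined by the obstacles contained in $5T$. Then for $k\ge1$, a given square belongs with probability at most $e^{-k}$ to a finite connected family of at least $k$ squares of which at least half are bad.
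\end{lemma}

\begin{proof}
At most $(8e)^j$ connected families of size $j$ contain the given square. If half of such a family is bad, then at least $j/50$ of its bad squares are in one class. The probability is thus at most $\sum_{j\ge k}(16e)^jp_0^{j/50}$.
\end{proof}

Obstacles are open and nonempty. So there is a dyadic $D\ge128$ such that the obstacles that contain the disc $B(0,100)$ and have diameter in $(D,2D]$ have positive mass. We call a point $z$ \emph{$s$-covered} if some obstacle of $\omega$ with diameter in $(Ds,2Ds]$ contains $B(z,100s)$. This has a probability $\pi_c\ge ac$ that does not depend on $z$ or $s$. Points at mutual distances larger than $2Ds$ are $s$-covered independently.

\subsection{The exponent of the loop soup}

For dyadic $\eps\le r$ and an $r$-square $S$, let $X_\eps(S)$ be the minimum of $|\gamma|_\eps$ over all $r$-admissible paths $\gamma\subset3S$ from $S$ to $\partial(3S)$. It is determined by the obstacles contained in $5S$, and its law depends only on $c$ and $r/\eps$. We write $X(R)=X_1([0,R]^2)$.

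The probability $\p_1(X(R)<\infty)$ does not depend on $R$. It is positive, because a curve of $\mathrm{CLE}_4$ avoids the obstacles of all loops in $\D$ and is therefore $r$-admissible for small $r$. We fix $p=\min\{p_0,\p_1(X(1)<\infty)\}$ and define
\[
q(R)=q_c(R)=\min\{t:\p_c(X(R)\le t)\ge p\},\qquad
\theta_c=\sup_{L\ge2\text{ dyadic}}\frac{\log(q(L)/50)}{\log L}.
\]
Then $q_c(R)$ is non-decreasing in $c$, we have $R\le q(R)\le25R^2$, and
\begin{equation}\label{eq:upper}
q(R)\le50R^{\theta_c}.
\end{equation}

\begin{lemma}\label{lem:count}
Let $\eps\le r\le R/4$ be dyadic and let $S$ be an $R$-square. With probability at least $1-25(R/r)^2e^{-R/r}$, every $R$-admissible path $\gamma\subset3S$ from $S$ to $\partial(3S)$ satisfies
\[
|\gamma|_\eps\ge\frac{q(r/\eps)}{50}\,|\gamma|_r .
\]
\end{lemma}

\begin{proof}
Call an $r$-square $T$ bad if $X_\eps(T)<q(r/\eps)$. The $r$-squares meeting $\gamma$ form a connected family of size at least $R/r$. By Lemma \ref{lem:peierls}, outside an event of the stated probability at least half of them are not bad, whatever $\gamma$ is. At least $|\gamma|_r/50$ of these lie in one class. For each such $T$, the path $\gamma$ contains an $r$-admissible path in $3T$ from $T$ to $\partial(3T)$. This path meets at least $q(r/\eps)$ of the $\eps$-squares contained in $5T$.
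\end{proof}

\begin{lemma}\label{lem:exponent}
If $s<\theta_c$, then $\p_c(X(R)\le R^s)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Choose $s'>\max\{s,0\}$ and $L$ with $q(L)/50\ge L^{s'}$. Apply Lemma \ref{lem:count} with $(\eps,r)=(L^i,L^{i+1})$ for all $i\ge0$ such that $L^{i+1}\le R/(\log R)^2$. With probability tending to one, this gives $X(R)\ge\big(R/(L(\log R)^2)\big)^{s'}$.
\end{proof}

\subsection{Short crossings in the absence of large obstacles}

The number $q(R)$ is only a low quantile. We now show that, once the largest obstacles are disregarded, crossings of comparable length exist with high probability. A \emph{crossing} of a rectangle is a path in it that joins its two short sides.

\begin{lemma}\label{lem:cross}
For all $c_0,\eta>0$ there are $L,C\in[1,\infty)$ such that the following holds for all $c\in[c_0,1]$ and all dyadic $\eps\le1$. With probability at least $1-\eta$, the rectangle $Q=[0,3]\times[0,1]$ has a $(1/L)$-admissible crossing $\gamma$ with $|\gamma|_\eps\le Cq(1/\eps)$.
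\end{lemma}

\begin{proof}
Let $u(s,t)$ be the probability that $Q$ has an $s$-admissible crossing $\gamma$ with $|\gamma|_\eps\le t$. It is non-increasing in $s$ and non-decreasing in $t$.

\textbf{Part (A).} We claim that there are absolute constants $s_0,C_0,p_1>0$, with $s_0\le1$ dyadic, such that
\begin{equation}\label{eq:rsw}
u\big(s_0,C_0q(1/\eps)\big)\ge p_1 .
\end{equation}
By symmetry, with probability at least $p/4$ the vertical sides of $Q'=[0,1]\times[0,3]$ are joined in $Q'$ by a $1$-admissible path $\gamma$ with $|\gamma|_\eps\le q(1/\eps)$. Cut these sides into intervals of length $\zeta=2^{-15}$. For some pair of intervals, with midpoints $x$ on the left and $y$ on the right, such a path joins the two intervals with probability at least $p_1=p\zeta^2/36$. On the strip $V=\{-\zeta<\operatorname{Re}z<1+\zeta\}$ define
\[
\psi(z)=\frac1{2\pi}\big(\operatorname{Log}(z-x+\zeta)-\operatorname{Log}(y+\zeta-z)\big)+\frac{3+i}2 .
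\]
This map is injective, because $e^{2\pi\psi}$ is a M\"obius map. It satisfies $0<\operatorname{Im}\psi<1$. Since $\log(1/(2\zeta))>3\pi$, its real part is negative on the left interval and larger than $3$ on the right one. So $\psi(\gamma)$ contains a crossing of $Q$. Also $|\psi(\gamma)|_\eps\le C_0|\gamma|_\eps$, as $\psi$ is Lipschitz on $Q'$. If $s_0$ is small, every obstacle of diameter at most $s_0$ that meets $\psi(Q')$ is the image of an obstacle of diameter at most $1$ whose closure lies in $V$. Only finitely many maps $\psi$ can occur, so conformal invariance of $\mu$ proves \eqref{eq:rsw}.

\textbf{Part (B).} Let $s\le1$ be dyadic and put $n(s)=2^{15/s^2}$. We show that
\begin{equation}\label{eq:boost}
u(s,t)\le u\big(s,n(s)t\big)^2+\pi_c^{-1}\big(u(s,t)-u(2Ds,t)\big).
\end{equation}
Let $\cC$ be the set of simple $s$-admissible crossings $\gamma$ with $|\gamma|_\eps\le t$ that touch the short sides of $Q$ only at their endpoints. Say that $\cC$ is \emph{pinched} if it is nonempty and there is $z\in s\Z^2$ such that all its members meet $B(z,20s)$. This event and the choice of $z$ depend only on obstacles of diameter at most $s$. If in addition $z$ is $s$-covered, then no member of $\cC$ is $2Ds$-admissible. So the probability that $\cC$ is pinched is at most the last term of \eqref{eq:boost}.

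Suppose that $\cC$ is nonempty and not pinched. Among the members that meet the same set of $s$-squares, keep one. At most $n(s)$ crossings are kept. Their union contains an uppermost crossing $\gamma^+$, which lies weakly above each of them, and a lowermost crossing $\gamma^-$. A segment from a point of $\gamma^+$ to a point of $\gamma^-$ meets every kept crossing, and hence passes within $2s$ of every member of $\cC$. As $\cC$ is not pinched, $\dist(\gamma^+,\gamma^-)>10s$.

Assign each obstacle of diameter at most $s$ to one $s$-square that it meets. This writes the relevant part of $\omega$ as a finite family of independent variables. The admissibility of $\gamma^\pm$ is certified by the squares within distance $s$ of $\gamma^\pm$, and these two sets of squares are disjoint. Thus the event defining $u(s,n(s)t)$ occurs twice disjointly. The van den Berg--Kesten--Reimer inequality $\p(A\,\square\,B)\le\p(A)\p(B)$ holds on finite products of standard probability spaces \cite{AGH}, and \eqref{eq:boost} follows.

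\textbf{Part (C).} Put $s_i=s_0(2D)^{-i}$, $t_0=C_0q(1/\eps)$, $t_{i+1}=n(s_i)t_i$ and $u_i=u(s_i,t_i)$. The sequence $(u_i)$ is non-decreasing, $u_0\ge p_1$, and \eqref{eq:boost} gives $u_i\le u_{i+1}^2+(u_i-u_{i-1})/\pi_c$ for $i\ge1$. For every $J$ there is $i\in\{1,\dots,J\}$ with $u_{i+1}-u_{i-1}\le2/J$. For this $i$,
\[
p_1(1-u_J)\le u_i(1-u_i)\le\frac{6}{\pi_{c_0}J}.
\]
Choosing $J$ large in terms of $c_0$ and $\eta$ finishes the proof.
\end{proof}

\subsection{From the loop soup to the carpet}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
We prove at the same time that
\begin{equation}\label{eq:same}
\theta(\kappa)=\theta_c\qquad\text{for }c=c(\kappa).
\end{equation}
The carpet avoids the obstacles of all loops in $\D$. If $S$ is a $\frac1{16}$-square meeting $\{|z|\le1/2\}$, then $5S\subset\D$. So $N_\eps$ is at least the minimum of $X_\eps(S)$ over these squares, and Lemma \ref{lem:exponent} gives $\theta(\kappa)\ge\theta_c$.

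Conversely, we claim that a crosscut $\gamma$ of $\D$ that avoids the obstacles of all loops in $\D$ lies in $\Upsilon$. When a Brownian path first hits a given compact set, it immediately surrounds the hitting point. So, almost surely, any two intersecting loops of $\omega$ have intersecting obstacles. The union $O$ of the obstacles of an outermost cluster is therefore connected. It lies inside the outer boundary $J$ of the cluster, and its closure contains $J$. If $\gamma$ entered the interior of $J$, it would contain a crosscut of that interior. Both sides of this crosscut would meet $O$, which is impossible. This proves the claim.

By Lemma \ref{lem:cross}, with probability at least $1/2$ the rectangle $[-\frac32,\frac32]\times[-\frac12,\frac12]$ has a $(1/L)$-admissible crossing that meets at most $Cq(1/\eps)$ of the $\eps$-squares. This crossing contains a crosscut of $\D$ that meets $\{|z|\le1/2\}$. Independently, with a positive probability that does not depend on $\eps$, no loop in $\D$ has diameter larger than $1/L$. On both events, $N_\eps\le50C\eps^{-\theta_c}$ by the claim and \eqref{eq:upper}.
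\end{proof}

From now on we work with $\theta_c$.

\section{Asymptotic behavior of $\theta(\kappa)$ for $\kappa$ close to $8/3$}\label{sec:small}

Here is the reason for the exponent $2$ in Theorem \ref{thm:small}. A straight line runs into an obstacle of size $r$ about once per length $r/c$. Avoiding it takes a slope of order $c$, which lengthens the path by a fraction of order $c^2$. This happens on every scale.

We prove the lower bound for all intensities, as we need it again in Section \ref{sec:strict}.

\begin{lemma}\label{lem:lower}
There is $a>0$ such that for every $c\in(0,1]$,
\[
\p_c\Big(X(R)\ge R^{1+ac^2(\log(2/c))^{-3}}\Big)\to1\qquad\text{as }R\to\infty .
\]
In particular, $\theta_c\ge1+ac^2(\log(2/c))^{-3}$ and $q_c(R)/R\to\infty$.
\end{lemma}

\begin{proof}
Let $K\ge2D$ be dyadic. Call an $r$-square $T$ \emph{opaque} if every segment in $3T$ of length at least $r/4$ contains a point $z$ such that $B(z,r/K)$ lies in an obstacle of diameter at most $r$. Rounding the endpoints to the grid of mesh $r/K$ leaves at most $CK^4$ segments. Each of them fails to contain an $(r/K)$-covered point with probability at most $e^{-acK}$. So we can fix $K\le Cc^{-1}\log(2/c)$ such that $T$ is opaque with probability at least $1-p$.

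By Lemma \ref{lem:peierls}, the following event has probability tending to one. For all dyadic $1\le r\le\sqrt R$, in every connected family of at least $R/r$ $r$-squares that meets $[-R,2R]^2$, at least half of the squares are opaque. We work on this event and let $\gamma$ be a path as in the definition of $X(R)$.

An \emph{$r$-chain} is a finite sequence of points of $\gamma$, leading from its first to its last point with steps of length at most $r$. Let $\ell_r\ge R$ be the infimum of the Euclidean lengths of $r$-chains. It is non-increasing in $r$. If a connected family of $k$ $r$-squares, all meeting $\gamma$, covers both endpoints, then
\begin{equation}\label{eq:chain}
\ell_{4r}\le3r(k+1).
\end{equation}

Take an $(r/K)$-chain. Let $y_0$ be its first point, and let $y_{j+1}$ be the first point after $y_j$ at distance at least $r/4$ from $y_j$, or the last point if there is none. Then $(y_j)$ is an $(r/2)$-chain. Choose for each $y_j$ an $r$-square containing it. These squares form a connected family of size $k\ge R/r$. So for at least $k/2-2$ indices $j$, the point $y_j$ lies in an opaque square and $|y_{j+1}-y_j|\ge r/4$.

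For such $j$, the polygon of the original chain between $y_j$ and $y_{j+1}$ stays within $r/(2K)$ of $\gamma$. It therefore avoids a disc of radius $r/(2K)$ centered on the segment $[y_j,y_{j+1}]$. Its length is thus at least
\[
\sqrt{|y_{j+1}-y_j|^2+(r/K)^2}\ge|y_{j+1}-y_j|+\frac r{2K^2}.
\]
Summing over $j$ and using \eqref{eq:chain}, we get $\ell_{r/K}\ge\big(1+\frac1{20K^2}\big)\ell_{4r}$ for large $R$. We iterate this over $r=4K,(4K)^2,\ldots$, up to $\sqrt R$. The result is $\ell_4\ge R^{1+a/(K^2\log K)}$. Finally, $\ell_4\le3(|\gamma|_1+1)$ by \eqref{eq:chain}. The last two claims follow from the definition of $q_c$ and \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
By \eqref{eq:same} and Lemma \ref{lem:lower}, only the upper bound remains. Let $c$ be small and put
\[
k=200\lceil\log(1/c)\rceil,\qquad U=40k,\qquad b=C_1k^3,\qquad H=\frac1{C_2\,c\,k^7},
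\]
where first the integer $C_1$ and then $C_2$ are large absolute constants. Let $h$ be the least integer with $b^h\ge10H$, and let $r_j=b^{-j}$ for $j\ge0$. The squares of \emph{level} $j$ are the $r_j$-squares. The obstacles of level $j$ are those with diameter in $(r_{j+1},r_j]$.

\textbf{Part (A).} We define the \emph{marked} and the \emph{crowded} squares as the smallest families obeying two rules.
\begin{itemize}
\item A square of level $j$ is marked if it meets an obstacle of level $j$, or if it contains a crowded square of level $j+h$.
\item A marked square of level $j$ is crowded if its center lies in a $5Hr_j\times5Ur_j$ rectangle, of any orientation, that contains the centers of at least $k$ marked squares of level $j$.
\end{itemize}
These families are the increasing limits, as $J\to\infty$, of the families obtained by ignoring all levels above $J$. So we may argue by downward induction on the level. Since $b^h\ge10H$, whether a square $T$ of level $j$ is marked is determined by the obstacles of diameter at most $r_j$ that meet $3T$. Thus squares of one level and one class are marked independently.

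By scaling, a square meets an obstacle of its own level with probability at most $C_3cb^2$, for an absolute constant $C_3$. We claim that it is marked with probability at most $2C_3cb^2$. Assume this for level $j+h$. Every rectangle in the second rule that contains a given center lies in one of $CH$ fixed rectangles, each containing at most $CHU$ centers. Among $k$ marked squares, at least $k/25$ are in one class. So, if $C_2$ is large, a given square of level $j+h$ is crowded with probability at most
\begin{equation}\label{eq:crowd}
CH\big(CHU\cdot2C_3cb^2\big)^{k/25}\le CHe^{-k/25}\le Cc^7 .
\end{equation}
A square of level $j$ contains $b^{2h}\le100b^2c^{-2}$ squares of level $j+h$. This proves the claim for level $j$.

Consequently \eqref{eq:crowd} holds on all levels. At most $CH^4$ squares of level less than $h$ meet $B(0,2H)$. With probability at least $1/2$ none of them is crowded, and we work on this event.

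\textbf{Part (B).} Let $\Gamma_0$ be the segment $[0,H]$. We construct smooth curves $\Gamma_1,\Gamma_2,\ldots$, parametrized by a common interval, such that for all $j\ge0$:
\begin{enumerate}
\item $\Gamma_j$ has curvature at most $1/(H^2r_j)$;
\item $|\Gamma_{j+1}-\Gamma_j|\le Ur_j$ pointwise, and the length grows by a factor of at most $1+Ck^4/H^2$;
\item $\Gamma_{j+1}$ stays at distance at least $10r_j$ from the centers of the marked squares of level $j$.
\end{enumerate}
Since $2U\le b$, properties 2 and 3 keep all later curves at distance at least $9r_j$ from these centers.

Suppose that $\Gamma_0,\dots,\Gamma_j$ have been constructed. Write $r=r_j$, and call the centers of the marked squares of level $j$ \emph{marks}. The endpoints of $\Gamma_j$ are at least $H/2$ apart, so we can cut $\Gamma_j$ into arcs with lengths between $Hr/2$ and $Hr$. Along any three consecutive arcs, the tangent turns by at most $3/H$, and the curve stays within $5r$ of each of its tangent lines.

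Fewer than $k$ marks lie within distance $2Ur$ of such a stretch. Otherwise their squares would be crowded. For $j<h$ we have excluded this. For $j\ge h$ it would put $\Gamma_j$ within distance $2r_{j-h}$ of the center of a marked square of level $j-h$.

The points of an arc within distance $2Ur$ of a given mark lie in a subarc of length at most $5Ur$. As $5kU\le H/4$, each arc has a subarc of length $Hr/(4k)$ at distance at least $2Ur$ from all marks. We call it a \emph{gap}.

Each piece of $\Gamma_j$ outside the gaps lies in at most two consecutive arcs. We translate it by a vector of length at most $Ur$ that is normal to it at one of its points. Each nearby mark rules out an interval of length at most $30r$ of such translations. As $30k<U$, we can put the piece at distance at least $10r$ from all marks.

On each gap we pass from one translation vector to the next by a smooth convex combination. With respect to arc length, the first derivative of the displacement is at most $Ck^2/H$, its tangential component is at most $Ck^2/H^2$, and the second derivative is at most $Ck^3/(H^2r)$. Hence the new curve $\Gamma_{j+1}$ has speed between $1/2$ and $1+Ck^4/H^2$. Its curvature is at most $Ck^3/(H^2r)$, which is at most $1/(H^2r_{j+1})$ if $C_1$ is large. So properties 1--3 hold.

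\textbf{Part (C).} The curves converge uniformly to a path $\Gamma$, which is $1$-admissible by property 3. It has diameter at least $H/2$ and lies within $2Ur_j$ of $\Gamma_j$. Property 2 gives
\[
|\Gamma|_\eps\le C(c)\,\eps^{-1-Ck^4/H^2}\qquad\text{for all dyadic }\eps\le1 .
\]
So with probability at least $1/2$, this bound holds for $X_\eps(S)$ for one of the finitely many $1$-squares $S$ meeting $B(0,2H)$. By Lemma \ref{lem:exponent}, $\theta_c\le1+Ck^4/H^2\le1+Cc^2k^{18}$.
\end{proof}

\section{Strict monotonicity of the distance exponent}\label{sec:strict}

We fix $c_0>0$. All estimates in this section are uniform in $c\in[c_0,1]$.

We first describe the argument. Let $\gamma$ be an optimal path for $X(R)$, and let $T$ be an $r$-square that it meets. Delete the obstacles near $T$ whose diameters lie between roughly $r/M$ and $10r$. By Lemma \ref{lem:cross}, one can then travel across $T$ at a cost of order $Mq(r/M)$. By Lemma \ref{lem:count}, the path $\gamma$ pays at least a constant times $q(M)q(r/M)$ per $r$-square on average. Since $q(M)/M\to\infty$, the new routes are much cheaper.

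Obstacles larger than $10r$ may block these routes. In Sections \ref{sec:large} and \ref{sec:short} we show that, whatever their shape, one can still bypass all of $\gamma\cap T$ except for the parts in a few small discs. A counting argument then shows that, on a positive fraction of the scales, most of $\gamma$ lies outside such discs. So the possible savings add up to at least a constant times $X(R)\log R$. As in \cite{Bau}, Russo's formula turns this into a change of the exponent.

\subsection{Paths near large obstacles}\label{sec:large}

In this and the next subsection, $T=[0,1]^2$ and $W=3T$. The first lemma says that small obstacles prevent a path from following a fixed connected set for long.

\begin{lemma}\label{lem:hug}
Let $F_0$ be a deterministic closed, path-connected set that contains $\C\setminus\inte W$. Let $s\in(0,1)$ and let $\Lambda$ be large. With probability at least $1-Cs^{-2}\Lambda^4e^{-a\Lambda}$, there is no path of diameter at least $\Lambda s$ all of whose points $z$ satisfy $0<\dist(z,F_0)\le10s$ and are at distance at least $50s$ from every $s$-covered point.
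\end{lemma}

\begin{proof}
Put $\ell=\Lambda s/10$. Such a path lies in $W$. It traverses, in the short direction, one of at most $Cs^{-2}$ rectangles made of three $\ell$-squares. Fix one of them, say of width $\ell$ and height $3\ell$, and let $Q$ be obtained by adding an $\ell$-square at the top and at the bottom. The path contains a crosscut $\sigma$ of $Q$ that joins the vertical sides and lies in the original rectangle. It divides $Q\setminus\sigma$ into an upper and a lower part.

In each $s$-square that meets $F_0\cap Q$, choose a point of $F_0\cap Q$, and join it to $\partial Q$ by a path in $F_0\cap Q$. A chosen point lies in the same part as the endpoint of its path. There are at most $C\Lambda^2$ chosen points, and $\sigma$ cuts $\partial Q$ into two arcs. So the division of the chosen points into upper and lower ones is one of at most $C\Lambda^4$ deterministic possibilities. Fix one.

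Let $J$ be a vertical segment across $Q$ at distance at least $10s$ from the vertical sides. Let $J^+$ consist of the top endpoint of $J$ and the points of $J$ within distance $12s$ of an upper chosen point. Define $J^-$ in the same way, and take $z^\pm\in J^\pm$ with $|z^+-z^-|$ minimal. These two points do not depend on $\sigma$.

Every point of $\sigma\cap J$ is within $12s$ of a chosen point. So $\sigma$ does not meet $J$ strictly between $z^+$ and $z^-$. But $z^+$ is within $12s$ of a point of the upper part, and $z^-$ is within $12s$ of a point of the lower part. Hence $\sigma$ passes within $12s$ of $z^+$ or of $z^-$, and these points are not both $s$-covered.

Two given points are both $s$-covered with probability at least $\pi_c^2$, by the Harris inequality. We can find $a\Lambda$ segments $J$ at mutual distances larger than $2Ds$, and for these the events are independent. A union bound over the rectangles and the divisions finishes the proof.
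\end{proof}

Let $w$ be a small dyadic number, and put
\[
\Lambda=(\log(1/w))^2,\qquad\rho=\frac1{4\Lambda}.
\]
Let $\cL$ be a family of obstacles of diameter larger than $10$, which we regard as deterministic. Let $F$ be the union of these obstacles and $\C\setminus\inte W$. For each $w$-square in $W$ that meets a member of $\cL$, choose a path from that square to $\partial W$ that stays in $W$ and in this member, and stop it when it first hits $\partial W$. We call its last point its \emph{foot}. Let $F_0$ be the union of these paths and $\C\setminus\inte W$. Then $F_0\subset F$ satisfies the assumptions of Lemma \ref{lem:hug}, and every point of $F$ is within $2w$ of $F_0$.

The feet and the points of $w\Z^2$ divide $\partial W$ into at most $Cw^{-2}$ \emph{cells}, namely these points and the open intervals between them. Consider a crosscut $\gamma$ of $W$ that avoids the members of $\cL$. Its \emph{type} is the pair of cells containing its endpoints. Its \emph{sides} are the two components of $W\setminus\gamma$. Each chosen path lies on the same side as its foot. So the type determines how the points of $F_0\cap W$ outside the two end cells are split between the sides.

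A \emph{neck} of the type is a center of a $w$-square that is within distance $7w$ of two such points on different sides. The segment between these two points meets $\gamma$. Therefore
\begin{equation}\label{eq:neck}
\text{a crosscut passes within distance $7w$ of every neck of its type.}
\end{equation}

We call $T$ \emph{regular} if both of the following hold.
\begin{enumerate}
\item[(R1)] The conclusion of Lemma \ref{lem:hug} holds for $F_0$ and $\Lambda$, with $s=w$ and with $s=\rho$.
\item[(R2)] Every type with at least $\Lambda$ necks has a $w$-covered neck.
\end{enumerate}
There are at most $Cw^{-4}$ types, and among $\Lambda$ necks one finds $a\Lambda$ at mutual distances larger than $2Dw$. Together with Lemma \ref{lem:hug}, this shows that for small $w$, uniformly in $\cL$,
\begin{equation}\label{eq:regular}
\p_c(T\text{ is not regular})\le e^{-a\Lambda}.
\end{equation}
Given $\cL$, regularity depends only on the obstacles with diameter in $(w,10]$.

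\subsection{Shortcuts inside a square}\label{sec:short}

A \emph{mesh} is the union of one crossing of each of the $3/w$ rows and each of the $3/w$ columns of $w$-squares in $W$. The next lemma is deterministic.

\begin{lemma}\label{lem:short}
Let $w$ be small, let $T$ be regular, and let $G$ be a mesh. Let $\gamma$ be a simple $10$-admissible path that avoids the members of $\cL$ and has both endpoints outside $W$. Then there is a union $E$ of at most $C\Lambda^3$ discs of radius $2\Lambda w$ such that the endpoints of $\gamma$ are joined by a path in
\[
(\gamma\setminus T)\cup(\gamma\cap E)\cup(G\setminus F).
\]
\end{lemma}

\begin{proof}
Cut the crossings that form $G$ into finitely many subpaths of diameter at most $w$. Let $G'$ be the union of those that avoid $F$. We use the following observation twice. Suppose that a square block $B$ of $w$-squares is at distance more than $w$ from $F$. Then $G'$ contains a crossing of every row and every column of $B$. These crossings form a connected set, which meets every path from a non-boundary $w$-square of $B$ to the complement of $B$.

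\textbf{Part (A).} Let $\beta\subset\gamma$ be a crosscut of $W$ with endpoints $x$ and $y$. By \eqref{eq:neck}, no neck of its type is $w$-covered. So by (R2) there are fewer than $\Lambda$ necks. Let $N$ consist of these necks together with $x$ and $y$, and let $N^t$ be the closed $t$-neighborhood of $N$. Cut $\beta$ into finitely many arcs of diameter at most $w$. Let $Z$ be the union of $G'$ and of those arcs that meet $N^{(\Lambda+9)w}$. We claim that $Z$ contains a path from $x$ to $y$.

Suppose not. As $Z$ is a finite union of paths, $x$ and $y$ then lie in different components of $Z$. Also $Z\cap\partial W=\{x,y\}$. By planar duality, there is a path $\sigma$ in $W\setminus Z$ that joins the two arcs of $\partial W\setminus\{x,y\}$. It starts and ends on different sides of $\beta$, and it meets $\beta$ only outside $N^{(\Lambda+9)w}$. By the observation, applied to $3\times3$ blocks, every point of $\sigma$ is within $4w$ of $F$, and hence within $6w$ of $F_0\cap W$.

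If $z\in\sigma\setminus N^{8w}$, then all points of $F_0\cap W$ within distance $6w$ of $z$ lie on one side of $\beta$, by the definition of a neck. We call this side the \emph{color} of $z$. The color is locally constant on $\sigma\setminus N^{8w}$.

We first note that there is no subpath $\sigma'$ of $\sigma$, disjoint from $N^{8w}\cup\beta$ and of diameter at least $\Lambda w$, that lies on the side opposite to its color. Indeed, such a $\sigma'$ avoids $F_0$, since a point of $F_0$ has its own side as its color. Each point of $\sigma'$ is within $6w$ of a point on the other side, and thus within $6w$ of $\beta$. So $\sigma'$ stays at distance at least $94w$ from all $w$-covered points. This contradicts (R1) with $s=w$.

Now consider a maximal time interval on which $\sigma$ is outside $N^{8w}$, and suppose that $\sigma$ meets $\beta$ during it. By uniform continuity there are finitely many such intervals. At each end of the interval, the side of $\sigma$ equals the color of the interval. If that end is an endpoint of $\sigma$ outside $N^{8w}$, this holds because it belongs to $F_0$. Otherwise $\sigma$ travels there between $N^{8w}$ and the complement of $N^{(\Lambda+9)w}$ without meeting $\beta$, and the previous paragraph applies.

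So $\sigma$ is on the same side of $\beta$ at both ends of each such interval. Outside these intervals it does not meet $\beta$. It therefore ends on the side on which it started. This contradiction proves the claim.

\textbf{Part (B).} Let $\beta_1,\dots,\beta_n$ be the crosscuts of $W$ contained in $\gamma$ that meet $T$, in the order in which they are traversed. We may assume $n\ge1$. Let $x_i$ and $y_i$ be the first and last points of $\beta_i$. Let $\alpha_i$ be the initial arc of $\beta_i$, stopped when it reaches distance $1/2$ from $x_i$. This arc is disjoint from $T$. By (R1) with $s=\rho$, it contains a point $z_i$ with $\dist(z_i,F_0)>10\rho$, and thus $\dist(z_i,F)>9\rho$.

Assign to each $z_i$ a $\rho$-square containing it. If $z_i$ and $z_j$ are assigned the same square, we apply the observation to a block of side at most $2\rho$ around this square. It shows that $\alpha_i\cup G'\cup\alpha_j$ contains a path from $x_i$ to $x_j$.

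We now build the new path. Follow $\gamma$ up to $x_1$. On arriving at $x_i$, let $j\ge i$ be the largest index such that $z_j$ is assigned the same square as $z_i$. Go to $x_j$ as just described, then to $y_j$ by Part (A). From there follow $\gamma$ to $x_{j+1}$, or to its end if $j=n$.

Each $\rho$-square is used at most once. So Part (A) is applied at most $C\rho^{-2}\le C\Lambda^2$ times. Each time, it uses $\gamma$ only inside at most $\Lambda+2$ discs of radius $(\Lambda+10)w\le2\Lambda w$. We let $E$ be the union of the corresponding discs of radius $2\Lambda w$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:strict}}

The proof has five parts. In Part (A) we construct short meshes and fix the constants. In Part (B) we show that around every point most scales are good. In Part (C) we add up the savings over all scales. In Part (D) we deduce a bound on the derivative in $c$, and in Part (E) we integrate it.

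\begin{proof}[Proof of Theorem \ref{thm:strict}]
\textbf{Part (A).} Put $b=128/w$. The set $E$ of Lemma \ref{lem:short} meets at most $C\Lambda^5$ of the $(1/b)$-squares. We fix $w$ so small that this number is at most $b^{1/4}$, that the bound in \eqref{eq:regular} is at most $b^{-200}$, and that $b\ge2^{16}$. Let $L$ be given by Lemma \ref{lem:cross} with $\eta=p/2$.

Let $M$ be a large dyadic number and let $r\ge M$ be dyadic. Call an $(r/M)$-square \emph{open} if the horizontal and the vertical rectangle of three $(r/M)$-squares centered at it both have an $r/(ML)$-admissible crossing that meets at most $Cq(r/M)$ of the $1$-squares. By Lemma \ref{lem:cross} and scaling, this has probability at least $1-p$. The crossings belonging to two open squares with a common side form a connected set.

Let $T$ be an $r$-square. Divide each row of $wr$-squares in $3T$ lengthwise into eight equal strips, and call the second and the seventh strip its \emph{lanes}. Do the same for the columns. A lane is an array of $3M\times v$ squares of side $r/M$, where $v=wM/8$.

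By Lemma \ref{lem:peierls}, with probability at least $1-3Me^{-v}$, every connected family of squares in the lane that joins its long sides contains at least $v/2$ open squares. In this case we call the lane \emph{fast}. By Menger's theorem and planar duality, the short sides of a fast lane are joined by at least $v/2$ disjoint paths of open squares, in which consecutive squares share a side. One of these paths has at most $6M$ squares.

Call $T$ \emph{meshed} if every row and every column of $3T$ has a fast lane. Then $3T$ has a mesh $G$, in the sense of Section \ref{sec:short} scaled by $r$, that avoids all obstacles of diameter at most $r/(ML)$ and satisfies
\begin{equation}\label{eq:mesh}
|G|_1\le C_4\,w^{-1}M\,q(r/M).
\end{equation}
Here $C_4$ depends only on $c_0$. Using Lemma \ref{lem:lower}, we fix $M\ge100/w$ so large that
\begin{equation}\label{eq:M}
\frac6w\cdot3Me^{-wM/8}\le b^{-200}\qquad\text{and}\qquad\frac{2500\,C_4M}{w\,q_{c_0}(M)}\le\frac1{40}.
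\end{equation}
From now on, constants may depend on $w$, $L$ and $M$, and hence still only on $c_0$.

\textbf{Part (B).} Let $R$ be large and dyadic, let $S=[0,R]^2$, and write $X=X(R)$. Put $r_i=b^i$. Let $m$ be the largest integer with $r_m\le R^{1/3}$, and let $i_0$ be the least integer with $r_{i_0}\ge M$. Let $\cT$ be the family of all $r_i$-squares that meet $3S$, for $i_0<i\le m$.

For an $r$-square $T\in\cT$ we define regularity by scaling, with $\cL$ the family of obstacles of $\omega$ with diameter in $(10r,R]$. We call $T$ \emph{good} if it is regular and meshed. For a $1$-square $V$, let $T_i(V)$ be the $r_i$-square containing it.

Fix a $1$-square $V$ that meets $3S$, and write $T_i=T_i(V)$. The regularity of $T_{i+1},\dots,T_m$ is determined by the obstacles of diameter larger than $wr_{i+1}>10r_i$. Given all obstacles of diameter larger than $10r_i$, the square $T_i$ fails to be regular with probability at most $b^{-200}$. So the probability that at least $m/16$ of the squares $T_i$, $i_0<i\le m$, are not regular is at most $2^mb^{-200m/16}\le b^{-12m}$.

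The square $5T_{i-1}$ has side $5wr_i/128$. So each row and each column of $3T_i$ has a lane at distance at least $wr_i/5$ from $5T_{i-1}$. Choose one such lane in each row and each column. By \eqref{eq:M}, they are all fast with probability at least $1-b^{-200}$. This event depends only on obstacles that are contained in $5T_i$ and disjoint from $5T_{i-1}$, so these events are independent for different $i$. Hence the probability that at least $m/16$ of the squares $T_i$ are not meshed is also at most $b^{-12m}$.

There are at most $25R^2$ choices of $V$, and $R<b^{3m+3}$. We combine this with Lemma \ref{lem:count}, applied to the pairs of scales $(r_i/M,r_i)$, $(1,r_i/M)$ and $(1,r_m)$. For large $R$ we obtain an event $\mathcal G$ with $\p_c(\mathcal G)\ge1-1/R$ on which the following hold.
\begin{enumerate}
\item[(G1)] For every $1$-square $V$ meeting $3S$, at most $m/8$ of the squares $T_i(V)$, $i_0<i\le m$, are not good.
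\item[(G2)] Every $R$-admissible path $\gamma\subset3S$ from $S$ to $\partial(3S)$ satisfies
\[
|\gamma|_{r_m}\le50\,b^{-m}|\gamma|_1\qquad\text{and}\qquad|\gamma|_{r_i}\le\frac{2500\,|\gamma|_1}{q(M)\,q(r_i/M)}\quad\text{for }i_0<i\le m .
\]
\end{enumerate}

\textbf{Part (C).} For an $r$-square $T\in\cT$, let $\cA_T$ be the set of obstacles that meet $3T$ and have diameter in $(r/(ML),10r]$. Let $X^T\le X$ be the value of $X$ for the configuration $\omega\setminus\cA_T$. We claim that for large $R$,
\begin{equation}\label{eq:gain}
\sum_{T\in\cT}\big(X-X^T\big)\ge\frac m{40}\,X\qquad\text{on }\mathcal G\cap\{X<\infty\}.
\end{equation}

Let $\gamma$ be a simple path that attains $X$. Call an $r_i$-square $T\in\cT$ \emph{usable} if it is good, it meets $\gamma$, and $3T$ contains no endpoint of $\gamma$. For such $T$ we apply Lemma \ref{lem:short}, scaled by $r_i$, with the mesh from \eqref{eq:mesh}. The resulting path avoids all obstacles of $\omega\setminus\cA_T$ of diameter at most $R$.

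Call an $r_{i-1}$-square in $T$ \emph{exceptional} if it meets the set $E$ given by the lemma. There are at most $b^{1/4}$ of these. A square that is not usable has no exceptional subsquares, by convention. The new path can meet a $1$-square that lies in a non-exceptional subsquare of $T$ only through the mesh. Hence, for usable $T$,
\begin{equation}\label{eq:one}
X-X^T\ge\#\big\{V\subset T:\ V\cap\gamma\ne\emptyset,\ T_{i-1}(V)\text{ is not exceptional}\big\}-C_4w^{-1}Mq(r_i/M),
\end{equation}
where $V$ ranges over $1$-squares.

We discard two kinds of $1$-squares $V$ meeting $\gamma$. The first kind consists of those for which $3T_m(V)$ contains an endpoint of $\gamma$. There are at most $CR^{2/3}$ of them, while $X\ge R$.

The second kind consists of those for which $T_{i-1}(V)$ is exceptional for at least $3m/4$ values of $i\in\{1,\dots,m\}$. To count them inside a given $r_m$-square, we choose the set of these values and then the squares $T_{m-1}(V),\dots,T_0(V)$ one after the other. This gives at most
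\[
2^m\big(b^{1/4}\big)^{3m/4}\big(b^2\big)^{m/4}=2^mb^{11m/16}\le b^{3m/4}
\]
possibilities. By (G2), there are at most $50\,b^{-m/4}X$ squares of the second kind in total.

For large $R$, at least $X/2$ squares $V$ remain. By (G1), each of them is counted in \eqref{eq:one} for at least $m-i_0-m/8-3m/4\ge m/10$ values of $i$. We now sum \eqref{eq:one} over the usable squares. The first terms add up to at least $mX/20$. By (G2), \eqref{eq:M} and $q(M)\ge q_{c_0}(M)$, the second terms add up to at most
\[
\sum_{i=i_0+1}^m|\gamma|_{r_i}\,C_4w^{-1}Mq(r_i/M)\le\frac{mX}{40}.
\]
This proves \eqref{eq:gain}.

\textbf{Part (D).} As $X$ can be infinite, we differentiate a bounded function of it. For $\tau>0$ put
\[
f_\tau(x)=\frac x{x+\tau},\qquad g_\tau(x)=xf_\tau'(x)=-\tau\,\partial_\tau f_\tau(x)=\frac{x\tau}{(x+\tau)^2}\le1,
\]
with $f_\tau(\infty)=1$ and $g_\tau(\infty)=0$. The function $f_\tau$ is increasing and concave. So \eqref{eq:gain} gives
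\[
\sum_{T\in\cT}\E_c\big[f_\tau(X)-f_\tau(X^T)\big]\ge\frac m{40}\Big(\E_c[g_\tau(X)]-\frac1R\Big).
\]
By scale invariance, $\mu(\cA_T)$ is a finite constant. Each obstacle belongs to a bounded number of the sets $\cA_T$. Let $\cA=\bigcup_{T\in\cT}\cA_T$, and apply \eqref{eq:many} to each $\cA_T$ with the function $f_\tau(X)$. Since $m\ge a\log R$, we find $\delta=\delta(c_0)>0$ such that for all large $R$, all $\tau>0$ and all $c\in[c_0,1]$,
\begin{equation}\label{eq:deriv}
I(\cA)\ge\delta\log R\,\Big(\E_c[g_\tau(X)]-\frac1R\Big).
\end{equation}

\textbf{Part (E).} Let $c_0\le c_1<c_2\le1$ and $s<\theta_{c_1}$. Define
\[
\tau(c)=R^{\,s+\delta(c-c_1)},\qquad\Phi(c)=\E_c\big[f_{\tau(c)}(X)\big].
\]
Raising the intensity of all obstacles increases $X$ at least as much as raising it only on $\cA$. So by Lemma \ref{lem:russo} and \eqref{eq:deriv}, for every $c\in[c_1,c_2)$,
\[
\liminf_{h\searrow0}\frac{\Phi(c+h)-\Phi(c)}h\ge\frac{I(\cA)}c-\delta\log R\;\E_c\big[g_{\tau(c)}(X)\big]\ge-\frac{\delta\log R}R .
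\]
The function $\Phi(c)+c\,\delta\log R$ is non-decreasing, because $g_\tau\le1$. The increment of a non-decreasing function is at least the integral of its derivative. Hence
\[
\Phi(c_2)\ge\Phi(c_1)-\frac{\delta\log R}R .
\]
By Lemma \ref{lem:exponent}, $\Phi(c_1)\to1$ as $R\to\infty$. So $\Phi(c_2)\to1$, which means that $X/\tau(c_2)\to\infty$ in $\p_{c_2}$-probability. On the other hand, $\p_{c_2}(X\le50R^{\theta_{c_2}})\ge p$ by \eqref{eq:upper}. It follows that $\theta_{c_2}\ge s+\delta(c_2-c_1)$. Letting $s\nearrow\theta_{c_1}$ gives
\[
\theta_{c_2}-\theta_{c_1}\ge\delta(c_2-c_1).
\]
By \eqref{eq:same}, this is the statement of the theorem with $c_0=c(\kappa_0)$.
\end{proof}

\end{document}
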